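\documentclass[prb,amssymb,onecolumn]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{\textsf{The relativistic precession of the Kerr orbits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Without solving the orbit equations, we prove that the precession of every stable bound orbit around a Kerr black hole is strictly monotonic in the apsidal distances, the eccentricity and the inclination. We deduce its exact range and the uniqueness of the radial-polar resonances.\\
\\
\textbf{Pacs:} 04.20.Cv; 04.25.-g; 04.70.Bw.
\end{abstract}
\maketitle

\section{Introduction}

The pericenter of a test body bound to a mass $M$ advances by about $6\pi M/p$ per revolution, where $p$ is the semi-latus rectum and $G=c=1$. If the mass spins, the Lense-Thirring drag\cite{LT} alters this advance and turns the orbital plane. The advance has been observed in the Galactic center.\cite{grav} Closer to a black hole it is no longer small, and it fixes the resonances crossed by an inspiralling body.\cite{FlH}

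D'Eliseo\cite{DE} inferred the leading term without solving the orbit equation, by transferring to the ellipse the precession of an associated circular orbit, and asked for a similar treatment of the drag. Series to all orders are now available for Schwarzschild orbits\cite{Wal} and for equatorial Kerr orbits.\cite{Kat} The frequencies of a general Kerr orbit are known as elliptic integrals.\cite{Sch,FH} These integrals, however, contain two roots of the radial potential which depend on the orbital elements in an involved way, and they do not show which of two orbits precesses more.

For nearly circular equatorial orbits the answer can be read from the epicyclic frequencies.\cite{AG} For general orbits, Brink, Geyer and Hinderer\cite{BGH} mapped the surfaces of constant precession by expansions, exact special cases and numerical computation. Theirs is the work closest to ours. Monotonic trends underlie the classification of the periodic orbits.\cite{GLP} A recent study of inclined orbits uses the outward decrease of the precession to assign one orbit to each resonance,\cite{Hu1} and a study of equatorial orbits tests such trends numerically at finite eccentricity.\cite{Hu2} We know of no proof of the monotonicity in the orbital elements for eccentric inclined orbits.

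Our aim is to give that proof, for every spin $0\le a\le M$ and down to the last stable orbit. We study
\begin{equation}
K=\Omega_\theta/\Omega_r ,
\end{equation}
the ratio of the polar to the radial frequency. The angle $2\pi(K-1)$ is the mean advance of the pericenter per radial period, counted from the node. For $a=0$, $2\pi K$ is the angular period of Ref.~\onlinecite{DE}. We shall find that $K$ falls when either apsis recedes, and rises with the eccentricity at fixed $p$ and with the inclination. The best possible bounds on $K$ at given $p$ then follow in closed form. The method is to write $K$ as a function of the four radial roots alone, and to control the two inner roots by two differential identities and one inequality.

\section{The angular period function}

We start from the geodesic equations in Boyer-Lindquist coordinates and Mino time,\cite{Car,Mino}
\begin{align}
\dot r^2&=R(r)=P^2-\Delta\,(r^2+C),\label{rad}\\
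\dot z^2&=(1-z^2)(Q-a^2\beta z^2)-L^2z^2,\label{pol}\\
\dot\phi&=L/(1-z^2)+a\,(P/\Delta-E).\label{azi}
\end{align}
Here $z=\cos\theta$, the constants $E,L,Q$ are the specific energy, axial angular momentum and Carter constant, and
\[
P=E(r^2+a^2)-aL,\qquad C=Q+(L-aE)^2,\qquad \beta=1-E^2,
\]
while $\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$. Bound motion has $E^2<1$ and $Q\ge0$.\cite{Wil} Changing the signs of $E$ and $L$ only reverses the motion, so we take $E\ge0$.

By an \emph{orbit} we always mean a stable bound one, regardless of its initial phases. Thus
\[
R=\beta(r_1-r)(r-r_2)D(r),\qquad D=(r-r_3)(r-r_4),
\]
with $r_1\ge r_2>r_+$ and $D>0$ on $[r_2,r_1]$. The apsides are $r_{1,2}=p/(1\mp e)$. For spherical or equatorial orbits the periods are those of small oscillations.

The elementary symmetric functions $\Sigma_1,\dots,\Sigma_4$ of the roots satisfy
\begin{equation}\label{sym}
\beta\Sigma_1=2M,\quad \beta\Sigma_2=Q+L^2+a^2\beta,\quad
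\beta\Sigma_3=2MC,\quad \beta\Sigma_4=a^2Q .
\end{equation}
Since $R(r_\pm)\ge0$ and $\Sigma_4\ge0$, the roots are real and
\begin{equation}\label{ord}
0\le r_4\le r_-\le M\le r_+\le r_3<r_2\le r_1 .
\end{equation}
Hence $\Sigma_1>3M$ and $\Sigma_2\ge r_1r_2+r_3(r_1+r_2+r_4)>M\Sigma_1$. It follows that $E^2>1/3$ and $Q+L^2+a^2\beta>2M^2$. We may therefore write
\[
L=\ell\cos\iota,\qquad Q=N\sin^2\iota,\qquad N=\ell^2+a^2\beta,
\]
where $\ell>0$ and the inclination $\iota\in[0,\pi]$ obeys $\sin\iota=\max|z|$. Prograde orbits have $\iota<\pi/2$. The last inequality gives $\ell>\sqrt2\,ME$. We put
\[
b=a\cos\iota,\qquad w=a^2\sin^2\iota,\qquad \rho=r^2+w,\qquad X=\ell-bE>0,
\]
and obtain
\begin{equation}\label{RX}
P=E\rho-bX,\qquad r^2+C=\rho+X^2,\qquad
R=2Mr(\rho+X^2)-\rho\,(\beta r^2+N).
\end{equation}
A subscript $i$ on $P$, $\rho$ or $\Delta$ will denote the value at $r_i$. Dividing $R'(r_2)\ge0$ by $P_2^2=\Delta_2(r_2^2+C)$, and using $\Delta'/\Delta>2/r$, we get $E/P_2>1/(r_2^2+C)$. Since $E(r^2+C)-P=X(b+EX)$, this means
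\begin{equation}\label{J}
P_1\ge P_2>0,\qquad J\equiv b+EX=E\ell+b\beta>0 .
\end{equation}

It is convenient to set $u_1=1/r_1$, $u_2=1/r_2$ and
\begin{align*}
\sigma&=u_1+u_2=2/p, & \varpi&=u_1u_2, & \epsilon&=(u_2-u_1)/2=e/p,\\
s&=r_3+r_4, & q&=r_3r_4, & h&=r_3-r_4,\\
S&=s\sigma, & T&=q\varpi, & y&=\epsilon h,\\
m&=1-S/2+T, & n&=1+S+T, & \zeta&=T/n^2 .
\end{align*}
Then $0\le T<1$ and $n=\varpi\Sigma_2>2T$. Also $\zeta=\Sigma_4/\Sigma_2^2\le1/36$, by the inequality of the arithmetic and geometric means. We shall need the two products
\[
A=(1-r_3u_1)(1-r_4u_2)=m+y,\qquad B=(1-r_4u_1)(1-r_3u_2)=m-y,
\]
which satisfy $0<B\le A<1$. From $\beta\Sigma_2=N+\beta w$ and $\beta\Sigma_4=Nw$ we have $w^2-\Sigma_2w+\Sigma_4=0$, that is\cite{BGH}
\begin{equation}\label{qw}
q=w+\frac{wS}{1-w\varpi}\ \ge\ w(1+S).
\end{equation}

Let $\mathcal M(A,B)$ be the square of the arithmetic-geometric mean of $\sqrt A$ and $\sqrt B$. By Gauss's formula,\cite{Bor}
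\begin{equation}\label{agm}
\mathcal M(m+y,m-y)^{-1/2}=\frac1{2\pi}\int_0^{2\pi}\frac{d\chi}{\sqrt{m+y\cos\chi}}
=\frac{F(y^2/m^2)}{\sqrt m},
\end{equation}
where $F(x)={}_2F_1(\tfrac14,\tfrac34;1;x)$. The function $\mathcal M$ is increasing and homogeneous of degree one, so $d\ln\mathcal M$ is a convex combination of $d\ln A$ and $d\ln B$. The Taylor coefficients of $F$ are positive and obey $(k+1)F_{k+1}=[k+3/(16k+16)]F_k$. Comparison of coefficients gives
\begin{equation}\label{Fb}
\frac{3}{16-12x}\le\frac{F'(x)}{F(x)}\le\frac{3}{16(1-x)},\qquad 0\le x<1 .
\end{equation}

Let brackets denote the mean over $\chi$ with $2r=r_1+r_2+(r_1-r_2)\cos\chi$. The radial period is $2\pi\beta^{-1/2}\langle D^{-1/2}\rangle$, and its standard reduction\cite{FH,BGH} reads $\langle D^{-1/2}\rangle^2=\varpi/\mathcal M(A,B)$.

In Eq.~\eqref{pol} the substitution $z=\sin\iota\cos\psi$ gives $\dot\psi^2=N-\beta w\cos^2\psi$, so the polar period is $2\pi\mathcal M(N,N-\beta w)^{-1/2}$. By the defining invariance of the mean, these two arguments can be replaced by $(\sqrt N\pm\sqrt{\beta w})^2=\beta(\Sigma_2\pm2\sqrt{\Sigma_4})$. Frequency ratios are the same in Mino time and in coordinate time,\cite{FH} and therefore
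\begin{equation}\label{K}
K^2=\frac{n}{F(4\zeta)^2\,\mathcal M(A,B)} .
\end{equation}

We regard $f=\ln K^2$ as a function of four independent roots, with partial derivatives $f_1,\dots,f_4$. It is also an analytic function of $r_1,r_2,s,q$. By Eq.~\eqref{Fb},
\begin{equation}\label{df}
df=d\ln n-\lambda\,d\zeta-d\ln\mathcal M,\qquad 0<\lambda\equiv 8F'(4\zeta)/F(4\zeta)<2 .
\end{equation}
In particular
\[
f_s=\frac{\langle rD^{-3/2}\rangle}{\langle D^{-1/2}\rangle}+(1+2\lambda\zeta)\frac\sigma n,\qquad
f_q=-\frac{\langle D^{-3/2}\rangle}{\langle D^{-1/2}\rangle}
+\frac\varpi n\Big[1-\lambda\frac{n-2T}{n^2}\Big].
\]
The square bracket lies between $-1$ and $1$. Jensen's inequality gives
$\langle D^{-3/2}\rangle/\langle D^{-1/2}\rangle\ge\langle D^{-1/2}\rangle^2\ge\varpi$, so $f_q<0$. Moreover $f_s+r_2f_q\ge(\sigma-r_2\varpi)/n>0$. Thus
\begin{equation}\label{pos}
f_s+\xi f_q>0\qquad\text{for every }\xi\le r_2 .
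\end{equation}
The choices $\xi=r_4$ and $\xi=r_3$ show that $f_3>0$ and $f_4>0$. Two other choices will be used:
\begin{equation}\label{two}
\rho_3f_3-\rho_4f_4=hs\,(f_s+\xi_1f_q),\qquad
P_3f_3-P_4f_4=Ehs\,(f_s+\xi_2f_q),
\end{equation}
where $\xi_1=(q-w)/s$ and $\xi_2=\xi_1+bX/(Es)$. Clearly $\xi_1<r_2$. Also $\xi_2<r_2$, because $s(r_2-\xi_2)=P_2/E-D(r_2)$ and $P_2\ge r_2\sqrt{\Delta_2}\ge r_2(r_2-r_3)\ge D(r_2)$. Both quantities in Eq.~\eqref{two} are therefore nonnegative.

\section{The inner roots}

We first check that $(r_1,r_2,b,w)$ are good coordinates. They range over the set $\mathcal P$ defined by $r_1\ge r_2>0$, $w\ge0$ and $b^2+w\le M^2$. By Eqs.~\eqref{RX} and \eqref{J} the apsides solve $V(r,X)=E$, where
\[
V=\frac{bX+\sqrt{\Delta(\rho+X^2)}}{\rho},\qquad
\frac{\partial V}{\partial X}=\frac{b+XV}{\rho+X^2}.
\]
So $X$ is a zero of $W(X)=[V(r_1,X)-V(r_2,X)]/(r_1-r_2)$, read as a derivative if $r_1=r_2$. At any zero of $W$,
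\[
W'(X)=-\frac{r_1+r_2}{\rho_1+X^2}\,\frac{\partial V}{\partial X}(r_2,X).
\]
Since $V$ is convex in $X$, the last factor is positive on an interval. By Eq.~\eqref{J} this interval contains the $X$ of any orbit with the given coordinates. There $W$ can cross zero only downward, and hence only once. Each point of $\mathcal P$ thus carries at most one orbit (up to rotations if $a=0$). By the implicit function theorem, the points which carry one form a relatively open set $\mathcal O$, on which $E,X,s,q$ and $K$ are analytic.

Next let points of $\mathcal O$ converge in $\mathcal P$ while $K$ stays bounded. As $\mathcal M(A,B)\le\mathcal M(1,B)$ tends to zero with $B$, Eq.~\eqref{K} keeps $r_3$ away from $r_2$. Along a subsequence the roots converge, and by Eq.~\eqref{sym} so do the constants of motion. The limit satisfies Eq.~\eqref{ord} and is an orbit. We have thus a continuation principle: \emph{$K$ tends to infinity at the boundary of $\mathcal O$ in $\mathcal P$, so a path along which $K$ does not increase cannot leave $\mathcal O$.}

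For the rest of this section we assume $r_1>r_2$, $bw\ne0$, $a<M$ and $P(r_\pm)\ne0$. The roots are then distinct and no $P_i$ vanishes. These orbits are dense in $\mathcal O$, because for $r_1>r_2$ we can use $E,X$ as local coordinates in place of $r_1,r_2$, and $P(r_\pm)=0$ are two lines in their plane.

We vary the orbit at fixed $a$. Differentiation of $R(r_i)=0$ gives
\[
\frac{dr_i}{P_i}=-\frac{2\,(dP)(r_i)}{R'(r_i)}+\frac{P_i\,dC}{(r_i^2+C)R'(r_i)},
\]
where $dP$ is the polynomial obtained by varying the coefficients of $P$. The first term sums to zero over the four roots, being a third divided difference of a quadratic. For the second, $C=\Sigma_3/\Sigma_1$ gives
\begin{equation}\label{prod}
\Sigma_1(r_i^2+C)=\prod_{k\ne i}(r_i+r_k).
\end{equation}
Its denominator is thus proportional to $\prod_{k\ne i}(r_i^2-r_k^2)$, and since $P$ is linear in $r^2$ this term also sums to zero. This is the classical argument for Abel's addition theorem.

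If $w$ is fixed too, the number $R(\mathrm i\sqrt w)=2\mathrm iM\sqrt w\,X^2$ has a constant argument, and its logarithmic differential is real. The two facts give
\begin{equation}\label{abel}
\sum_{i=1}^4\frac{dr_i}{P_i}=0\quad(a\text{ fixed}),\qquad
\sum_{i=1}^4\frac{dr_i}{\rho_i}=0\quad(w\text{ fixed}).
\end{equation}
From now on $j$ is either of the indices $1,2$, and $k$ is the other. As $P$ and $\rho$ are linear in $r^2$, the solution of Eqs.~\eqref{abel} at fixed $b,w$ is
\begin{equation}\label{d34}
dr_3=-\rho_3\sum_j\mu_j\frac{dr_j}{\rho_j},\qquad
dr_4=-\rho_4\sum_j(1-\mu_j)\frac{dr_j}{\rho_j},
\end{equation}
where
\begin{equation}\label{mu}
\mu_j=\frac{P_3}{P_j}\,\frac{r_j^2-r_4^2}{hs},\qquad
\mu_j-1=\frac{P_4}{P_j}\,\frac{r_j^2-r_3^2}{hs}.
\end{equation}

The existence of the horizon bounds these coefficients. Since $a\le M$, we have $\sqrt\Delta\le|r-M|$ at the roots, and $(\sqrt\Delta)'\ge1$ for $r>r_+$. Hence $\sqrt{\Delta_3}+\sqrt{\Delta_4}\le h$ and $\sqrt{\Delta_j}\ge\sqrt{\Delta_3}+r_j-r_3$, which combine into
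\begin{equation}\label{hor}
(r_j-r_4)\sqrt{\Delta_3}+(r_j-r_3)\sqrt{\Delta_4}\le h\sqrt{\Delta_j}.
\end{equation}
Define $g_j>1$ by
\[
g_j^2=\frac{(r_k+r_3)(r_j+r_4)}{s(r_1+r_2)}=1+\frac{(r_j-r_3)(r_k-r_4)}{s(r_1+r_2)} .
\]
Thus $g_1^2=1+A/S$, $g_2^2=1+B/S$ and $Sg_j^2\ge1$. By $P_i^2=\Delta_i(r_i^2+C)$ and Eq.~\eqref{prod}, the inequality \eqref{hor} becomes $|\mu_j|/g_j+|1-\mu_j|/g_k\le1$. It follows that
\begin{equation}\label{range}
-\frac{g_j(g_k-1)}{g_1+g_2}\le\mu_j\le\frac{g_j(g_k+1)}{g_1+g_2}.
\end{equation}

The lower bound gives $-\mu_j\le(g_k^2-1)/2$, and so
\begin{equation}\label{eta}
-\frac{P_3}{P_j}\le\eta\equiv(r_k-r_3)\,\eta_0,\qquad
\eta_0\equiv\frac{r_3}{2r_j(r_1+r_2)} .
\end{equation}
Further, Eqs.~\eqref{mu} give
\[
\mu_1-\mu_2=\frac{P_3P_4}{P_1P_2}\,\frac{r_1^2-r_2^2}{hs}=\mu_2(\mu_1-1)\,\frac{2y}{Ag_2^2}.
\]
Whether $\mu_2$ and $\mu_1-1$ are both positive or both negative, Eq.~\eqref{range} bounds their product by $g_2^2(g_1^2-1)/(g_1+g_2)^2$. The same bound is trivial otherwise. Using also $\mu_2\le g_2$, we get
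\begin{equation}\label{mub}
\mu_1-\mu_2\le\frac{2y}{S(g_1+g_2)^2}\le\frac y2,\qquad \mu_2\le1+\frac1{2S}.
\end{equation}

\section{The relativistic precession}

We now vary one element at a time. Equations \eqref{inc}, \eqref{aps} and \eqref{ecc} below are derived on the dense set just described. Their two sides are continuous, so they hold on all of $\mathcal O$.

\emph{The inclination.} Let $r_1,r_2,a$ be fixed, with $a>0$. The first of Eqs.~\eqref{abel} gives $P_4\,dr_3+P_3\,dr_4=0$, that is $dq=\xi_2\,ds$. Comparing this with the differential of Eq.~\eqref{qw}, we find
\[
\frac{bX}{E}\,ds=s\Big[1+\frac{S}{(1-w\varpi)^2}\Big]dw .
\]
Since $dw=2ab\sin\iota\,d\iota$,
\begin{equation}\label{inc}
\frac{\partial\ln K^2}{\partial\iota}
=\frac{2aEs\sin\iota}{X}\Big[1+\frac{S}{(1-w\varpi)^2}\Big](f_s+\xi_2f_q).
\end{equation}
By Eq.~\eqref{pos} this is positive for $0<\iota<\pi$.

\emph{The apsides.} Let $r_k,b,w$ be fixed. From Eq.~\eqref{d34} and the identity $\rho_3(r_j^2-r_4^2)=\rho_jhs+\rho_4(r_j^2-r_3^2)$,
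\[
\frac{\partial\ln K^2}{\partial r_j}
=f_j-\frac{P_3}{P_j}f_3-\frac{\rho_4(r_j^2-r_3^2)}{\rho_jP_j}\,\frac{P_3f_3-P_4f_4}{hs}.
\]
Equations \eqref{two} and \eqref{eta} then give
\begin{equation}\label{aps}
\frac{\partial\ln K^2}{\partial r_j}\le f_j+\eta f_3=\delta f,
\end{equation}
where $\delta$ is the variation of the independent roots with $\delta r_j=1$, $\delta r_3=\eta$ and $\delta r_k=\delta r_4=0$. We estimate the three terms of Eq.~\eqref{df}. First,
\[
\Sigma_2(\delta\ln n+\eta_0)=\eta_0\big[r_k(2r_j+r_k)+r_4(r_j+2r_k)\big]-\frac{r_ks+q}{r_j}.
\]
The square bracket is less than $2(r_1+r_2)(r_k+r_4)$, and $r_3(r_k+r_4)\le r_ks+q$. Hence $\delta\ln n<-\eta_0$.

Second, $\delta\zeta\ge\delta T/n^2\ge-\zeta/r_j$. Also $\zeta\le r_4/(4r_j)$, because $n^2\ge(1+r_3u_k)^2\ge4r_3u_k$. Hence $-\lambda\,\delta\zeta\le r_4/(2r_j^2)$.

Third, $\delta\ln A$ and $\delta\ln B$ are, in some order,
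\[
\frac{r_3/r_j-\eta}{r_j-r_3}>\frac{r_3}{2r_j^2}
\qquad\text{and}\qquad
\frac{r_4}{r_j(r_j-r_4)}-\eta_0 .
\]
Hence $\delta\ln\mathcal M\ge r_4/(2r_j^2)-\eta_0$. The three estimates together give $\delta f<0$, and so $\partial K/\partial r_j<0$.

\emph{The eccentricity.} Let $p,b,w$ be fixed and $\epsilon>0$. Then $dr_1/d\epsilon=r_1^2$ and $dr_2/d\epsilon=-r_2^2$. With $t_j=r_j^2/\rho_j\le1$, Eq.~\eqref{d34} becomes
\[
\frac{dr_3}{d\epsilon}=-\rho_3Y,\qquad \frac{dr_4}{d\epsilon}=-\rho_4(\omega-Y),
\]
where $\omega=t_1-t_2$ and $Y=t_1(\mu_1-\mu_2)+\omega\mu_2$. We have $0\le\omega\le2\epsilon w\sigma$. Using Eqs.~\eqref{qw} and \eqref{mub} and $4q\le s^2$, we obtain
\[
\omega\le\frac{2\epsilon q}{s},\qquad
Y\le\epsilon\Big(\frac h2+\frac{2q-w}{s}\Big)\le\epsilon\Big(r_3-\frac ws\Big).
\]
Put $\tau=\epsilon(r_3^2+r_4^2)$ and $Y_*=\tau r_3/\rho_3$. As $w\le q$, we have $\rho_3Y/r_3\le\epsilon(r_3^2+wr_4/s)\le\tau$, so $Y\le Y_*$. We have also $\rho_3\le r_3s$, so $\omega\le Y_*$. By Eq.~\eqref{two}, the contribution of the inner roots to $\partial\ln K^2/\partial\epsilon$ is
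\[
-Y(\rho_3f_3-\rho_4f_4)-\omega\rho_4f_4
\ \ge\ -\tau r_3f_3+(Y_*-\omega)\rho_4f_4
\ \ge\ -\tau(r_3f_3+r_4f_4).
\]
Consequently
\begin{equation}\label{ecc}
\frac{\partial\ln K^2}{\partial\epsilon}\ge\delta f,
\end{equation}
where now $\delta\epsilon=1$, $\delta\sigma=0$, $\delta r_3=-\tau r_3$ and $\delta r_4=-\tau r_4$.

Under this variation $\delta S=-\tau S$, $\delta T=-2\tau T-2q\epsilon$ and $\delta y=h-\tau y$. Introducing
\[
\Theta=\tau+\delta\ln n=\frac\epsilon n\big[h^2(1-T)-2qT\big],
\]
and using $m=n-3S/2$, we find
\[
n\,\delta(m/n)=\tfrac32S\Theta,\qquad n\,\delta(y/n)=h-\Theta y,\qquad
n^2\delta\zeta=-2(q\epsilon+T\Theta).
\]
The last quantity is not positive, because $T\Theta\ge-2q\epsilon T^2/n\ge-q\epsilon$. By Eq.~\eqref{K} it remains to show that $\mathcal M/n$ decreases strictly.

By Eqs.~\eqref{agm} and \eqref{Fb}, $d\mathcal M$ is a positive multiple of $m\,dm-\vartheta y\,dy$, where $\vartheta=4F'/(F+4xF')\ge3/4$ and $x=y^2/m^2$. Applying this to the arguments $m/n$ and $y/n$, we see that we need
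\begin{equation}\label{need}
\Theta\Big(\frac{3mS}{2\vartheta}+y^2\Big)<\epsilon h^2 .
\end{equation}
If $h=0$, then $\Theta<0$ and this holds. If $h>0$, we use $y\le m$ and $y\le S/2$, so that the parenthesis is at most $5mS/2$. We have also $\Theta\le\epsilon h^2(1-T)/n$ and
\[
n(1+T)=(m+\tfrac32S)(m+\tfrac12S)\ge3mS .
\]
The left side of Eq.~\eqref{need} is thus at most $5\epsilon h^2/6$. Hence $\partial K/\partial e>0$ for $e>0$.

\emph{The spin.} Put $\nu=s/(1-w\varpi)$, so that $q=w(1+\nu\sigma)$, and let $\Lambda^2=\varpi\Sigma_1=2M\varpi/\beta$. Equations \eqref{sym} give
\begin{align}
(\Lambda X)^2&=\nu(1+wu_1^2)(1+wu_2^2),\nonumber\\
(\Lambda E)^2&=\sigma+\varpi\nu(1-w\varpi)-2M\varpi,\label{three}\\
(\Lambda\ell)^2&=2M\big[1+\nu\sigma-(b^2+w)\varpi\big].\nonumber
\end{align}
With the positive square roots of these expressions, the definition of $X$ becomes an equation for $\nu$,
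\begin{equation}\label{G}
H(\nu,b,w)\equiv\Lambda X+b\,\Lambda E-\Lambda\ell=0 .
\end{equation}

Since $K$ decreases with both apsides, the continuation principle lets us carry any orbit to $p\to\infty$ at fixed $a,e,\iota$. Along the way $S<4$, so Eq.~\eqref{G} shows first that $\nu$ is bounded, and then that $\nu=2M-4b\sqrt{M/p}+O(1/p)$. From Eq.~\eqref{K}, $K=1+3S/4+O(p^{-2})$, that is
\begin{equation}\label{ELT}
2\pi(K-1)=\frac{6\pi M}{p}-\frac{12\pi a\sqrt M\cos\iota}{p^{3/2}}+O(p^{-2}).
\end{equation}
These are the familiar terms of Einstein and of Lense and Thirring.

At finite $p$, with $r_1,r_2$ fixed, Eqs.~\eqref{J} and \eqref{three} give
\[
H_b=\frac{\Lambda J}{\ell}>0,\qquad
H_w=\frac{\nu\varpi^2(E\rho_1+P_2)}{2\Lambda XE}+\frac{M\varpi}{\Lambda\ell}>0 .
\]
Since $\nu$ is differentiable and $H_\nu\,\partial\nu/\partial b=-H_b$, the derivative $H_\nu$ vanishes nowhere on $\mathcal O$. It tends to $(8M)^{-1/2}$ as $p\to\infty$, so it is positive. Thus $\nu$ decreases with $b$ and with $w$.

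Now $f$ increases with $\nu$ at fixed $w$, by Eq.~\eqref{pos} with $\xi=\xi_1$. It decreases with $w$ at fixed $\nu$, because $s$ then falls and $q$ rises. Therefore $\partial K/\partial b<0$ and $\partial K/\partial w<0$. We have proved the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{On the stable bound timelike geodesics of a Kerr black hole with $0\le a\le M$, the ratio $K=\Omega_\theta/\Omega_r$}
\begin{enumerate}
\item[(i)] \emph{decreases strictly with each apsidal distance, the other being fixed together with $a$ and $\iota$;}
\item[(ii)] \emph{increases strictly with $e$ at fixed $p,a,\iota$;}
\item[(iii)] \emph{increases strictly with $\iota\in[0,\pi]$ at fixed $p,e$ and $a>0$;}
\item[(iv)] \emph{decreases strictly with each of $a\cos\iota$ and $a^2\sin^2\iota$, the other being fixed together with $p$ and $e$. In particular it decreases with $a$ on prograde and polar orbits.}
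\end{enumerate}

\emph{The resonances.} Fix $a,e,\iota$. Orbits exist for large $p$, as the next paragraphs will confirm. By (i), the continuation principle and Eq.~\eqref{ELT}, their values of $p$ fill a half-line, on which $K$ falls strictly from infinity to $1$. So every value $K>1$, and in particular every radial-polar resonance, occurs at exactly one $p$. By (ii) and (iii) this $p$ increases strictly with $e$ and, if $a>0$, with $\iota$.

\emph{The bounds.} Starting from any orbit and keeping $p$ fixed, we lower $e$ to $0$, then $\iota$ to $0$, and then raise $a$ to $M$. Each step lowers $K$, so the path stays in $\mathcal O$. It ends at the prograde circular orbit of the extreme hole, which is stable for all $p>M$.\cite{BPT} With $v=\sqrt{M/p}$, the epicyclic frequencies of that orbit\cite{AG} give $K^2=(1-4v^3+3v^4)/(1-6v^2+8v^3-3v^4)$. Removing the common factor $(1-v)^2$, we get the value
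\begin{equation}\label{Km}
K_-(p)=\sqrt{\frac{1+2v+3v^2}{1+2v-3v^2}} .
\end{equation}

At the opposite end take $b=-M$, $w=0$ and $e\to1$, so that $\varpi\to0$. Equation \eqref{G} becomes $\sqrt\nu-M\sqrt\sigma=\sqrt{2M(1+\nu\sigma)}$. For $v<1/2$ it has the simple root $\nu=2M(1-v)^2/(1-2v)^2$, for which $r_3u_2=S=\gamma^2$ with
\[
\gamma=\frac{2v(1-v)}{1-2v}.
\]
If $p>p_*\equiv(6+4\sqrt2)M$, then $\gamma<1$. The root persists for small $\varpi>0$, and through Eqs.~\eqref{three} it defines an orbit. By Eq.~\eqref{K}, as $e\to1$ its $K$ tends to
\begin{equation}\label{Kp}
K_+(p)=\frac2\pi\sqrt{1+\gamma^2}\int_0^{\pi/2}\frac{d\chi}{\sqrt{1-\gamma^2\sin^2\chi}} .
\end{equation}
Any $a,e,\iota$ can be reached from such an orbit by lowering $e$, raising $b$ from $-M$ to $-a$, and lowering $\iota$ from $\pi$. Each step lowers $K$. For $p>p_*$ all these orbits therefore exist and have $K<K_+(p)$.

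For $M<p\le p_*$ we set $K_+(p)=\infty$. Indeed, if $K$ were bounded at such a $p$, the continuation principle would provide an orbit there for every $a,e,\iota$. By (i) the same bound would hold for all larger $p$, whereas Eq.~\eqref{Kp} diverges as $p$ decreases to $p_*$. Finally, every orbit is joined at fixed $p$ to the one of Eq.~\eqref{Km}, so the values of $K$ form an interval. This proves the following.

\medskip
\noindent\textbf{Theorem 2.} \emph{For each $p>M$, the values of $K$ on the stable bound Kerr orbits of semi-latus rectum $p$, over all spins, eccentricities and inclinations, fill exactly the interval}
\begin{equation}\label{main}
K_-(p)\le K<K_+(p).
\end{equation}
\emph{Equality holds only for $a=M$, $e=0$, $\iota=0$.}
\medskip

At $p=100M$, for example, the advance lies between $9.11^\circ$ and $13.81^\circ$ per radial period, while Einstein's formula gives $10.8^\circ$.

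\emph{The node.} Along a fixed great circle of inclination $\iota$ the azimuth would change at the rate $\dot\psi\cos\iota/(1-z^2)$. We subtract this from Eq.~\eqref{azi} and use $\dot\psi^2-\ell^2=a^2\beta(1-z^2)$. For $a>0$ the node then turns at the rate
\[
a\Big(\frac P\Delta-E-\frac{b\beta}{\ell+\dot\psi}\Big)
>a(1-E)\Big[1-\frac{M(1+E)}{2\ell}\Big]>0 .
\]
The first inequality uses $P^2\ge\Delta r^2>\Delta^2$, and the second uses $\ell>\sqrt2\,ME$ and $E^2>1/3$. The node thus always moves in the sense of the spin. On prograde orbits $\Omega_\phi>\Omega_\theta$, so $2\pi(K_--1)$ is also a lower bound for the advance measured in azimuth.

\section{Conclusions}

Theorem 1 gives an exact form, with the drag included, to the comparison between an ellipse and its associated circle proposed in Ref.~\onlinecite{DE}. An eccentric orbit always precesses more than the spherical orbit of radius $p$ with the same inclination, although the two agree in both terms of Eq.~\eqref{ELT}. Exactly one spherical orbit of that inclination has the same precession, and its radius lies strictly between the pericenter distance and $p$. Theorem 2 turns a given advance into the sharpest limits on $p/M$ that are possible when the other elements are unknown. The resonance $K=3/2$, for instance, cannot occur below $p=(\sqrt{44/5}-1)^2M\approx3.87M$.

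We have not proved monotonicity for the azimuthal ratio $|\Omega_\phi|/\Omega_r$, which involves elliptic integrals of the third kind. Equations \eqref{abel} and \eqref{range} concern only the roots, so they may be useful for that ratio and for the periods in coordinate time. The condition $a\le M$ enters through Eqs.~\eqref{ord} and \eqref{hor}, and sources which spin faster would need a different argument.

\begin{thebibliography}{99}
\bibitem{LT} J. Lense and H. Thirring, Phys. Z. \textbf{19}, 156 (1918).
\bibitem{grav} GRAVITY Collaboration, Astron. Astrophys. \textbf{636}, L5 (2020).
\bibitem{FlH} \'E. \'E. Flanagan and T. Hinderer, Phys. Rev. Lett. \textbf{109}, 071102 (2012).
\bibitem{DE} M. M. D'Eliseo, \emph{The relativistic precession of the orbits}, arXiv:1206.1869 (2012).
\bibitem{Wal} S. J. Walters, Mon. Not. R. Astron. Soc. \textbf{480}, 3747 (2018).
\bibitem{Kat} A. Katsumata, T. Harada, K. Ogasawara and H. Iizuka, \emph{New series expansion method for the periapsis shift}, arXiv:2408.12977 (2024).
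\bibitem{Sch} W. Schmidt, Class. Quantum Grav. \textbf{19}, 2743 (2002).
\bibitem{FH} R. Fujita and W. Hikida, Class. Quantum Grav. \textbf{26}, 135002 (2009).
\bibitem{AG} A. N. Aliev and D. V. Gal'tsov, Gen. Relativ. Gravit. \textbf{13}, 899 (1981).
\bibitem{BGH} J. Brink, M. Geyer and T. Hinderer, Phys. Rev. D \textbf{91}, 083001 (2015), arXiv:1501.07728; see also Phys. Rev. Lett. \textbf{114}, 081102 (2015).
\bibitem{GLP} R. Grossman, J. Levin and G. Perez-Giz, Phys. Rev. D \textbf{85}, 023012 (2012).
\bibitem{Hu1} Y.-H. Huang, S. Guo, Y. Liang, L. Wen and K. Lin, \emph{Gravitational waves from inclined orbits around Kerr black holes}, arXiv:2610.31697 (2026).
\bibitem{Hu2} Y.-H. Huang, S. Guo, Y. Liang, L. Wen and K. Lin, \emph{Gravitational waveforms from periodic orbits around Kerr black holes}, arXiv:2612.13206 (2026).
\bibitem{Car} B. Carter, Phys. Rev. \textbf{174}, 1559 (1968).
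\bibitem{Mino} Y. Mino, Phys. Rev. D \textbf{67}, 084027 (2003).
\bibitem{Wil} D. C. Wilkins, Phys. Rev. D \textbf{5}, 814 (1972).
\bibitem{Bor} J. M. Borwein and P. B. Borwein, \emph{Pi and the AGM} (Wiley, New York, 1987), Chap.~1.
\bibitem{BPT} J. M. Bardeen, W. H. Press and S. A. Teukolsky, Astrophys. J. \textbf{178}, 347 (1972).
\end{thebibliography}

\end{document}
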